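\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathsf X}\newcommand{\Y}{\mathsf Y}
\newcommand{\M}{\mathcal M}\newcommand{\id}{\mathrm{id}}\newcommand{\1}{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]

\title{\textbf{Unmatched point clouds and recovery of a measure-preserving map:\\ a threshold at Lipschitz regularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\noindent\textbf{Abstract:}
We observe a Poisson cloud on the $d$-dimensional torus and its image under an unknown measure-preserving map, without the correspondence between them. A fixed positive fraction of the points has no partner, and the images may be noisy. Neither cloud alone carries any information about the map. We show that the problem has a threshold at H\"older exponent $s=1$. For $s>1$, a scan of centered pair statistics detects that the clouds are dependent and estimates the map at a rate which is minimax, logarithmic factors included. For every $s<1$, both tasks are impossible, however many points are observed and even without noise. The proof of impossibility combines a cycle expansion of the likelihood with the construction of a random measure-preserving map which is almost Lipschitz and yet locally unpredictable.
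\end{minipage}
\end{center}

\section{Introduction}

In fluid mechanics, a flow is commonly measured by seeding it with small particles and photographing them twice (see Adrian \cite{Adr}). The particles look alike, so the experimenter obtains two clouds of points and does not know which point went where. Moreover, some particles leave the illuminated region between the exposures, and others enter it. The same difficulty arises whenever two data sets describe the same individuals and the links between them have been lost. In statistics this is known as the broken sample problem (see DeGroot \emph{et al.}\ \cite{DFG}).

If the fluid is incompressible, a uniform cloud remains uniform. The motion is then invisible in the law of each cloud, and it can only be read from the joint fluctuations of the two. We ask how regular the motion must be for this to be possible, and what accuracy can then be reached.

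We use the following model. Let $d\ge2$ and $\T^d=\R^d/\Z^d$, and let $\varphi:\T^d\to\T^d$ preserve the Lebesgue measure. Fix an intensity $n>0$, a noise level $\sigma\ge0$ and a survival probability $p\in(0,1]$. The points $X_i$ form a Poisson process of intensity $pn$ on $\T^d$, and their partners are
\begin{equation}\label{model}
Y_i=\varphi(X_i)+\sigma Z_i \pmod 1,
\end{equation}
where the $Z_i$ are independent standard Gaussian vectors. The first cloud $\X$ consists of the $X_i$ and of an independent Poisson process of intensity $(1-p)n$. The second cloud $\Y$ consists of the $Y_i$ and of another such process. We call the added points \emph{singles}. Only the two unordered clouds are observed, and $\P_\varphi$ denotes their joint law. Whatever $\varphi$ is, each cloud is a Poisson process of intensity $n$. We write $\Q$ for the law of two independent such processes. The aim is to test $\Q$ against the laws $\P_\varphi$ and to estimate $\varphi$, when $\varphi$ is only known to lie in a H\"older ball of exponent $s$.

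When the joint law of a pair is known, the problem is well understood. Bai and Hsing \cite{BH} and Jiao \emph{et al.}\ \cite{JWX} determine when dependence can be detected, and Kunisky and Niles-Weed \cite{KNW} study the recovery of the matching. The authors of \cite{JWX} point out that an unknown joint law makes the problem much harder. Results in that direction concern finite-dimensional families, as in shuffled linear regression \cite{LWX}, or a displacement law that does not depend on the position \cite{HT,STM}. Chertkov \emph{et al.}\ \cite{CKKVZ} estimate a linear flow numerically by belief propagation, and mention multiscale flows as an extension.

Nonparametric regression without correspondence has been developed for monotone functions by Rigollet and Weed \cite{RW}, and for gradients of convex functions by Slawski and Sen \cite{SS}. Such maps are determined by the two marginal laws. By Brenier's polar factorization \cite{Bre}, a nondegenerate map is the composition of such a gradient with a measure-preserving map, and the second factor is exactly what the marginals leave undetermined. The same obstruction appears in the inference of dynamics from snapshots \cite{NM}. Recent minimax results for snapshots concern the tangent velocity of the marginals \cite{Vel} or transports close to the identity \cite{Near}. To our knowledge, it was not known under which regularity an arbitrary measure-preserving map can be recovered from one pair of unmatched clouds, nor at which rate.

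We answer both questions for every $s\neq1$ and every $p<1$. For $s>1$, Theorems \ref{thm:up} and \ref{thm:low} give the exact order of the minimax risk, with no assumption that the displacement is small. For $s<1$, Theorem \ref{thm:rough} shows that no test and no estimator is consistent, even when $\sigma=0$ and $n\to\infty$. This is our main result. It follows from a general criterion (Proposition \ref{prop:crit}), under which a random map leaves the two clouds at bounded $\chi^2$-divergence from independence, uniformly in $n$ and $\sigma$.

Several tools come from earlier work. Our statistic is a form of the window cross-correlation used in velocimetry, with deformed windows \cite{KA,Sca}. Centered sums over all pairs were used by Landy and Szalay \cite{LS} for galaxy catalogues. Sansonnet and Tuleau-Malot \cite{STM} aggregate such sums over a family of test functions to detect dependence between two point processes. The expansion of the second moment of the likelihood over cycles is due to Bai and Hsing \cite{BH}, for a known joint law (see also \cite{JWX}). Our notion of unpredictability is a version of Berman's local nondeterminism \cite{Ber}, and its role resembles that of the unpredictable paths of Benjamini \emph{et al.}\ \cite{BPP}.

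Section 2 describes the test and the estimator. Section 3 states the results, and Section 4 lists the cases left open. All proofs are in Section 5.

\section{Description of the procedure}

Throughout, $|\cdot|$ denotes the maximum norm on $\R^d$ and the induced distance to $0$ on $\T^d$. For $s>0$, let $k_s$ be the largest integer strictly smaller than $s$. For $u:\T^d\to\R^d$, let $\|u\|_{C^s}$ be the maximum of the sup-norms of the derivatives of order at most $k_s$ and of the $(s-k_s)$-H\"older constants of those of order $k_s$. We consider the class
\[
\M(s,L)=\big\{\varphi=\id+u \ (\mathrm{mod}\ 1):\ \|u\|_{C^s}\le L,\ \varphi\text{ preserves the Lebesgue measure}\big\}.
\]
In this section $s>1$. Every $\varphi\in\M(s,L)$ then satisfies $|\det D\varphi|\ge1$, since otherwise it would shrink the volume of a small ball. Being a covering homotopic to the identity, $\varphi$ is a diffeomorphism.

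\subsection{The single statistics}

We regard $\X$ and $\Y$ as counting measures. For a bounded measurable function $G$ on $\T^d\times\T^d$, set
\[
T(G)=\iint G(x,y)\,\big(\X(dx)-n\,dx\big)\big(\Y(dy)-n\,dy\big).
\]
On average, only the true pairs contribute to this sum.

\begin{prop}\label{prop:mean}
We have $\E_\varphi T(G)=pn\int\E\,G(x,\varphi(x)+\sigma Z)\,dx$ and $\E_\Q T(G)=0$.
\end{prop}

Take a nonzero, smooth, even and nonnegative function supported in $[-\frac12,\frac12]^d$. Let $\psi$ be its convolution square, normalized by $\psi(0)=1$. For $\tau<\frac12$, let $\psi_\tau(y)=\psi(y/\tau)$, where $y\in\T^d$ is represented in $[-\frac12,\frac12)^d$. Given a cube $W$, called a window, and a candidate map $P$ on $W$, we define
\[
G_{W,P}(x,y)=\1_W(x)\,\psi_\tau(y-P(x)),\qquad T_W(P)=T(G_{W,P}).
\]
With $\Psi(z)=\E\,\psi_\tau(z+\sigma Z)$, Proposition \ref{prop:mean} gives
\begin{equation}\label{drift}
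\E_\varphi T_W(P)=pn\int_W\Psi\big(\varphi(x)-P(x)\big)\,dx .
\end{equation}

\subsection{The aggregated test and the estimator}

Put $N=\min(n,\sigma^{-d})$, with $N=n$ if $\sigma=0$, and $\ell=\ln N$. For a large constant $A$, let
\begin{equation}\label{band}
h=\max\Big\{\Big(\frac{A\ell}{N}\Big)^{1/d},\Big(\frac{\sigma^2\ell}{N}\Big)^{1/(2s+d)}\Big\},\qquad \tau=\max\{\sigma,Ah^s\}.
\end{equation}
Cover $\T^d$ by at most $(2/h)^d$ windows of side $h$. For a window $W$ with center $x_W$, let $\mathcal P_W$ be the set of polynomial maps
\[
P(x)=x+\sum_{i_1+\dots+i_d\le k_s}a_i\,(x-x_W)^i \pmod 1,\qquad a_i\in h^s\Z^d,\quad |a_i|\le L+1,
\]
such that $|\det DP(x_W)|\ge\frac12$. The total number of candidates is polynomial in $N$.

The test $\widehat\Delta\in\{0,1\}$ rejects independence when
\[
\max_W\max_{P\in\mathcal P_W}T_W(P)>\tfrac12\,pnh^d\,\Psi(0).
\]
Let $\widehat P_W$ maximize $T_W$ over $\mathcal P_W$. The estimator is $\widehat\varphi(x)=\widehat P_W(x)$, where $W$ is the first window containing $x$. No matching is computed, and no initial guess is needed.

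\section{Main theoretical results}

\subsection{Maps smoother than Lipschitz}

The rate of estimation is
\[
r_{n,\sigma}=\Big(\frac{\ln N}{N}\Big)^{s/d}+\Big(\frac{\sigma^2\ln N}{N}\Big)^{s/(2s+d)},\qquad N=\min(n,\sigma^{-d}).
\]

\begin{thm}\label{thm:up}
Let $s>1$, $L>0$ and $p\in(0,1]$. There exist $A$, $C$ and $N_0$, depending only on $d,s,L,p$, such that for $N\ge N_0$,
\[
\Q(\widehat\Delta=1)+\sup_{\varphi\in\M(s,L)}\P_\varphi(\widehat\Delta=0)\le\frac1N,
\qquad
\sup_{\varphi\in\M(s,L)}\E_\varphi\|\widehat\varphi-\varphi\|_\infty\le C\,r_{n,\sigma}.
\]
\end{thm}

The next theorem shows that this rate cannot be improved.

\begin{thm}\label{thm:low}
Let $s>1$, $L>0$ and $p\in(0,1)$. There exist $c>0$ and $N_0$, depending only on $d,s,L,p$, such that for $N\ge N_0$ every estimator $\widetilde\varphi$ satisfies
\[
\sup_{\varphi\in\M(s,L)}\E_\varphi\|\widetilde\varphi-\varphi\|_\infty\ge c\,r_{n,\sigma}.
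\]
\end{thm}

With $n$ in place of $N$, $r_{n,\sigma}$ has the usual form of the sup-norm rate in regression with matched data (see Stone \cite{Sto}). Thus losing the correspondence costs only a constant while $n\sigma^d\le1$. Beyond that density, the rate is of order $(\sigma^{d+2}\ln(1/\sigma))^{s/(2s+d)}$ and no longer depends on $n$. It is $o(\sigma)$ precisely because $s>1$.

\subsection{Maps rougher than Lipschitz}

\begin{thm}\label{thm:rough}
Let $s\in(0,1)$, $L>0$ and $p\in(0,1)$. There exists $c>0$, depending only on $d,s,L,p$, such that for all $n>0$ and all $\sigma\ge0$, every test $\Delta$ and every estimator $\widetilde\varphi$ satisfy
\[
\Q(\Delta=1)+\sup_{\varphi\in\M(s,L)}\P_\varphi(\Delta=0)\ge c,
\qquad
\sup_{\varphi\in\M(s,L)}\E_\varphi\int_{\T^d}|\widetilde\varphi-\varphi|\ge c.
\]
\end{thm}

The proof shows that even the mean displacement $\int u$ cannot be estimated. With matched data, in contrast, $\varphi$ can be estimated consistently for every $s>0$.

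A rough count explains the location of the threshold. At resolution $\delta$, the second cloud provides about $\delta^{-d}$ numbers, whereas an $s$-H\"older map has about $\delta^{-d/s}$ degrees of freedom. This count only suggests that the fine details are lost when $s<1$. The point of Theorem \ref{thm:rough} is that these details also hide the coarse features of $\varphi$, which have few degrees of freedom.

The proof rests on the following notion. Let $\gamma\in(0,1)$ and $K\ge1$. A random continuous measure-preserving map $\Phi$ of $\T^d$ is \emph{$(\gamma,K)$-unpredictable} if, for all $i\ge1$ and all distinct $x_1,\dots,x_i$, the conditional law of $\Phi(x_i)$ given $\Phi(x_1),\dots,\Phi(x_{i-1})$ has a density bounded by
\begin{equation}\label{unp}
K\rho_i^{-\gamma d},\qquad\text{where }\rho_1=1\text{ and }\rho_i=\min_{l<i}|x_i-x_l|\text{ for }i\ge2 .
\end{equation}
We write $\overline\P=\E\,\P_\Phi$ for the law of the two clouds when the map is drawn at random.

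\begin{prop}\label{prop:crit}
Let $\Phi$ be $(\gamma,K)$-unpredictable and let $p\in(0,1)$. There exists $C_*=C_*(d,\gamma,K,p)$ such that $1+\chi^2(\overline\P\,\|\,\Q)\le C_*$ for all $n>0$ and $\sigma\ge0$.
\end{prop}

Unpredictability is compatible with every H\"older exponent below one.

\begin{prop}\label{prop:constr}
Let $s\in(0,1)$ and $\varepsilon>0$. For some $\gamma\in(0,1)$ and $K\geq1$, there exists a $(\gamma,K)$-unpredictable map $\Phi=\id+u$ such that, almost surely, $\|u\|_{C^s}\le\varepsilon$ and $\int u=0$.
\end{prop}

\section{Conclusion}

When a positive fraction of the points has no partner, Lipschitz regularity separates two regimes. Above it, two unmatched clouds determine a measure-preserving map at the rate $r_{n,\sigma}$. Below it, they cannot be reliably distinguished from independent clouds.

Three cases are not settled here. We do not treat the critical exponent $s=1$. Theorems \ref{thm:low} and \ref{thm:rough} assume $p<1$, although Theorem \ref{thm:up} also covers $p=1$. Finally, the maps of Proposition \ref{prop:constr} are not injective, and we do not know whether the threshold is the same for homeomorphisms.

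\section{Proofs}

The letters $c$ and $C$ denote positive constants which may change from line to line. They never depend on $n$ or $\sigma$. The $L^q$ norm of a random variable is written $\|\cdot\|_q$.

We use the following fact twice. Suppose that $1+\chi^2(\P_j\|\P_0)\le J/4$ for $j=1,\dots,J$, and that the events $A_1,\dots,A_J$ are disjoint. Then
\begin{equation}\label{disj}
\min_j\P_j(A_j)\le\tfrac12 .
\end{equation}
Indeed, some $j$ has $\P_0(A_j)\le1/J$, and the Cauchy--Schwarz inequality applies.

\subsection{Proof of Proposition \ref{prop:mean}}

Call each pair and each single a \emph{particle}. The particles form a Poisson process. A particle $a$ has a first position $x_a$, a second position $y_a$, or both, and each sum below runs over the particles for which its terms are defined. We have
\begin{equation}\label{dec}
T(G)=\sum_{i}G(X_i,Y_i)+U(G),
\end{equation}
where
\[
U(G)=\sum_{a\ne a'}G(x_a,y_{a'})-n\sum_a\int G(x_a,y)\,dy-n\sum_{a}\int G(x,y_{a})\,dx+n^2\iint G .
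\]
Both clouds have intensity $n$, so the Mecke formula gives $\E\,U(G)=0$. The first sum in \eqref{dec} has the announced mean under $\P_\varphi$. Under $\Q$, all particles are singles and this sum is empty. \qed

\subsection{Proof of Theorem \ref{thm:up}}

Here $c$ and $C$ do not depend on $A$, but $N_0$ does. Put $\eta=(\ell/(Nh^d))^{1/2}$. Since $\sigma\le N^{-1/d}$, the bandwidth $h$ tends to $0$ as $N\to\infty$. For $N\ge N_0$, \eqref{band} gives
\begin{equation}\label{facts}
\eta\le A^{-1/2},\qquad\sigma\eta\le h^s,\qquad N^{-s/d}\le\tau\le h .
\end{equation}
For small $h$, every $P\in\mathcal P_W$ is bi-Lipschitz on $W$, with constants depending only on $d,s,L$. We need two lemmas, proved in Section \ref{sec:lem}.

\begin{lem}\label{lem:ker}
If $\sigma\le\tau$ and $\tau$ is small enough, then $\Psi(0)\ge c$ and, for all $z\in\T^d$,
\[
c\min(|z|^2/\tau^2,1)\le\Psi(0)-\Psi(z)\le C\min(|z|^2/\tau^2,1).
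\]
\end{lem}

\begin{lem}\label{lem:dev}
Fix $q_0\ge1$ and put $q=q_0\ell$. Let $P,P'\in\mathcal P_W$. Suppose that $|G|\le1$, and that $G(x,y)=0$ unless $x\in W$ and $y$ is within $\tau$ of $P(x)$ or of $P'(x)$. Then, for $N\ge N_0$, under any $\P_\varphi$ and under $\Q$,
\[
\|T(G)-\E\,T(G)\|_q\le C(q_0)\,nh^d\eta .
\]
\end{lem}

Fix $\varphi\in\M(s,L)$. Rounding the coefficients of its Taylor polynomial at $x_W$ gives $P_W^*\in\mathcal P_W$ with $\sup_W|\varphi-P_W^*|\le Ch^s$. For $P\in\mathcal P_W$, set
\[
\delta(P)=\min\Big(1,\ \tau^{-1}\sup_W|P-P^*_W|\Big).
\]
Since $\psi$ is bounded and Lipschitz, $|G_{W,P}-G_{W,P_W^*}|\le C\delta(P)$.

There are at most $N^C$ couples $(W,P)$. By Markov's inequality, a variable exceeds $e$ times its $L^q$ norm with probability at most $N^{-q_0}$. We take $q_0$ large and apply Lemma \ref{lem:dev}. With probability at least $1-N^{-2s}$, the centered statistics $T_W^\circ=T_W-\E\,T_W$ then satisfy
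\begin{equation}\label{good}
|T^\circ_W(P)|\le Cnh^d\eta,\qquad|T^\circ_W(P)-T^\circ_W(P_W^*)|\le C\delta(P)\,nh^d\eta
\end{equation}
for all $W$ and $P$. The first bound holds with the same probability under $\Q$.

\emph{The test.} Under $\Q$, on this event, every $T_W(P)$ is at most $CA^{-1/2}nh^d$. Under $\P_\varphi$, \eqref{drift} and Lemma \ref{lem:ker} give
\[
T_W(P^*_W)\ge nh^d\big(p\Psi(0)-CA^{-2}-CA^{-1/2}\big).
\]
Since $\Psi(0)\ge c$, the test is correct in both cases when $A$ is large.

\emph{The estimator.} By Markov's inequality for the derivative of a polynomial, a polynomial of degree at most $k_s$ is at least half its maximum in absolute value on a fixed fraction of $W$. Subtract from $P-P_W^*$ the integer vector nearest to its value at $x_W$. For small $h$, the norm of the resulting polynomial is comparable on $W$ to the distance in $\T^d$. Hence
\[
\int_W\min\big(|P-P_W^*|^2/\tau^2,1\big)\ge c\,h^d\delta(P)^2 .
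\]
Together with \eqref{drift} and Lemma \ref{lem:ker}, this yields
\[
\E_\varphi T_W(P_W^*)-\E_\varphi T_W(P)\ge pnh^d\big(c\,\delta(P)^2-Ch^{2s}/\tau^2\big).
\]
Let $\widehat\delta=\delta(\widehat P_W)$. Since $T_W(\widehat P_W)\ge T_W(P_W^*)$, \eqref{good} implies $\widehat\delta^{\,2}\le C(h^{2s}/\tau^2+\widehat\delta\eta)$. Therefore
\[
\widehat\delta\le C(h^s/\tau+\eta)\le C(A^{-1}+A^{-1/2}),
\]
which is less than $1$ for large $A$. Using \eqref{facts}, we obtain
\[
\sup_W|\widehat P_W-\varphi|\le C(h^s+\tau\eta)\le C(1+A)h^s\le C(A)\,r_{n,\sigma}.
\]
The loss is bounded, so the complement of the event \eqref{good} contributes at most $N^{-2s}\le r_{n,\sigma}$ to the risk. \qed

\subsection{Proof of Theorem \ref{thm:low}}

For $\sigma>0$, let $K_\sigma$ be the density of $\sigma Z$ on $\T^d$. For a measurable $a:\T^d\to(-1,0]$ and a finite configuration $\xi$, put $e_a(\xi)=\prod_{x\in\xi}(1+a(x))$. The Laplace functional of the process of particles gives
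\begin{equation}\label{gen}
\E_\varphi\big[e_a(\X)e_{a'}(\Y)\big]=\exp\Big(n\int a+n\int a'+pn\iint K_\sigma(y-\varphi(x))\,a(x)a'(y)\,dx\,dy\Big).
\end{equation}
By the monotone class theorem, the integrals of the functions $e_a\otimes e_{a'}$ determine a finite signed measure on pairs of configurations. The following lemma is also used for Proposition \ref{prop:crit}.

\begin{lem}\label{lem:fock}
Let $\xi,\xi'$ be independent Poisson processes of intensity $\lambda$ on $\T^d$. Let $B\in L^2(\T^d\times\T^d)$ be the kernel of an operator of norm less than $1$, with singular values $(s_i)$. There is a square-integrable variable $\mathcal L_B=\mathcal L_B(\xi,\xi')$ such that
\begin{equation}\label{act}
\E\big[\mathcal L_B\,e_a(\xi)e_{a'}(\xi')\big]=\exp\Big(\lambda\int a+\lambda\int a'+\lambda\iint B(x,y)a(x)a'(y)\,dx\,dy\Big).
\end{equation}
Moreover $\E\mathcal L_B^2=\prod_i(1-s_i^2)^{-1}$, and for two such kernels,
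\begin{equation}\label{inner}
\E\big[\mathcal L_B\mathcal L_{B'}\big]=\sum_{k\ge0}\frac1{k!}\sum_{\pi\in\mathfrak S_k}\int\prod_{i=1}^kB(x_i,y_i)B'(x_i,y_{\pi(i)})\,dx\,dy .
\end{equation}
\end{lem}

Let $v$ be a smooth divergence-free field, supported in $(-\frac12,\frac12)^d$ and equal to the first basis vector near $0$. Such a field exists because $d\ge2$. Let $\vartheta_t$ be its flow. Given a small $h$, chosen below, take $J=\lfloor1/h\rfloor^d$ disjoint cubes of side $h$ with centers $x_j$. Put $\varepsilon=c_0h^s$ and
\[
\varphi_j(x)=x_j+h\,\vartheta_{\varepsilon/h}\big((x-x_j)/h\big)\ \text{ on the $j$th cube},\qquad\varphi_j(x)=x\ \text{ elsewhere}.
\]
The derivatives of order $i\le k_s+1$ of $\varphi_j-\id$ are $O(\varepsilon h^{-i})$. For small $c_0$, every composition of distinct maps $\varphi_j$ therefore belongs to $\M(s,L)$. Also $|\varphi_j(x_j)-x_j|=\varepsilon$.

\emph{Case 1: the first term of $r_{n,\sigma}$ is the larger.} Then $\sigma\le(\ell/N)^{s/d}<N^{-1/d}$, so $N=n$. Take $h^d=\ell/(2n)$, and let $\varphi$ be the composition of a uniformly random subset of the $\varphi_j$. The cubes independently contain no $X_i$, each with probability at least $n^{-1/2}$. Since $J\ge cn/\ell$, some cube contains none with probability tending to one. Even given the matched data, the choice made in the first such cube is uniform. The risk is thus at least $c\varepsilon\ge c\,r_{n,\sigma}$.

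\emph{Case 2: the second term is the larger.} Take $h=(\sigma^2\ell/N)^{1/(2s+d)}$. Then $\varepsilon\le c_0\sigma$, $J\ge N^{c}$ and $Nh^d\varepsilon^2/\sigma^2=c_0^2\ell$. We claim that, for small $c_0$,
\begin{equation}\label{chi}
1+\chi^2(\P_{\varphi_j}\|\P_\id)\le\exp\big(CNh^d\varepsilon^2/\sigma^2\big)=N^{Cc_0^2}.
\end{equation}

If $N=n$, we reveal the matching and the noisy displacements in $\R^d$, which can only increase the divergence. The formula for the $\chi^2$-divergence between Poisson processes bounds the left side of \eqref{chi} by $\exp\big(pn\int(e^{d|\varphi_j-\id|^2/\sigma^2}-1)\big)$, and the claim follows.

If $N=\sigma^{-d}$, we apply Lemma \ref{lem:fock} to the two processes of singles, with $\lambda=(1-p)n$ and
\[
B(x,y)=\frac p{1-p}\big(K_\sigma(y-\varphi_j(x))-K_\sigma(y-x)\big).
\]
We have $\iint B^2\le Ch^d\varepsilon^2\sigma^{-d-2}$. We also have $\int|B(x,y)|\,dy\le C\varepsilon/\sigma$ and, since $\varphi_j$ preserves the measure, $\int|B(x,y)|\,dx\le C$. By Schur's test, the squared operator norm of $B$ is at most $Cc_0\le\frac12$. The pairs are independent of the singles, so \eqref{gen} and \eqref{act} give
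\[
\E_\id\big[\mathcal L_B\,e_a(\X)e_{a'}(\Y)\big]=\E_{\varphi_j}\big[e_a(\X)e_{a'}(\Y)\big].
\]
Hence $d\P_{\varphi_j}/d\P_\id=\E_\id[\mathcal L_B\mid\X,\Y]$. Its second moment is at most $\prod_i(1-s_i^2)^{-1}\le\exp(2\iint B^2)$, which proves \eqref{chi}.

For small $c_0$, the right side of \eqref{chi} is at most $J/4$. The events $\{\|\widetilde\varphi-\varphi_j\|_\infty<\varepsilon/2\}$ are disjoint, so by \eqref{disj} the risk is at least $\varepsilon/4\ge c\,r_{n,\sigma}$. \qed

\subsection{Proof of Proposition \ref{prop:crit}}

Here the constants depend on $d,\gamma,K,p$. As $\sigma\to0$, the law $\overline\P$ converges weakly to its noiseless version, and the $\chi^2$-divergence is lower semicontinuous. We may therefore assume that $\sigma>0$.

\emph{Step 1: expansion over cycles.} For a measure-preserving $\varphi$, the kernel $B_\varphi(x,y)=pK_\sigma(y-\varphi(x))$ has both marginals equal to $p$. Its operator norm is thus at most $p<1$. By \eqref{gen} and Lemma \ref{lem:fock} with $\lambda=n$, we have $d\P_\varphi/d\Q=\mathcal L_{B_\varphi}$.

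Let $\Phi'$ be an independent copy of $\Phi$, and put $\overline K=K_\sigma*K_\sigma$. Integrating out the $y_i$ in \eqref{inner}, where all terms are nonnegative, gives
\begin{equation}\label{cyc}
1+\chi^2(\overline\P\|\Q)=\sum_{k\ge0}\frac{p^{2k}}{k!}\sum_{\pi\in\mathfrak S_k}\E\prod_{\text{cycles }\kappa\text{ of }\pi}t_{|\kappa|},
\end{equation}
where, with the convention $x_{m+1}=x_1$,
\[
t_m=\int\prod_{i=1}^m\overline K\big(\Phi'(x_i)-\Phi(x_{i+1})\big)\,dx_1\cdots dx_m .
\]
From now on we condition on $\Phi=\varphi$. We use only the fact that $\varphi$ preserves the measure.

\emph{Step 2: each cycle is a Markov chain.} Given $\Phi'$, the function
\[
(x,x')\longmapsto\overline K\big(\Phi'(x)-\varphi(x')\big)
\]
has integral one in each variable. It is therefore the transition density of a Markov chain which leaves the uniform law invariant. If $x_1,\dots,x_m$ is this chain, started from the uniform law, then
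\[
t_m=\E[w\mid\Phi'],\qquad w=\overline K\big(\Phi'(x_m)-\varphi(x_1)\big).
\]
We call $w$ the weight of the chain. All the factors of $t_m$ but one have thus been absorbed into the law of the chain.

Fix $k\geq1$ and $\pi\in\mathfrak S_k$. Run one chain for each cycle of $\pi$, one after the other and independently given $\Phi'$. The expectation in \eqref{cyc} is the expectation of the product of their weights.

\emph{Step 3: the mean weight of one chain.} Consider one chain $x_1,\dots,x_m$. Let $\mathcal G$ be the $\sigma$-field generated by the points of the earlier chains and by their images under $\Phi'$. The earlier weights are $\mathcal G$-measurable. Let $\mathcal H_i$ be generated by $\mathcal G$, the points $x_1,\dots,x_i$ and the images $\Phi'(x_1),\dots,\Phi'(x_{i-1})$. Let $\rho_i$ be the distance from $x_i$ to all the earlier points, in this chain or in the previous ones, with $\rho_i=1$ if there are none. Put
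\[
D_i=K\rho_i^{-\gamma d},\qquad a_i=\E[D_i\mid\mathcal G],\qquad a_0=0 .
\]

Given $\Phi'$, the joint density of all the points up to $x_i$ depends on $\Phi'$ only through its values at the points that precede $x_i$. So \eqref{unp} applies even though the points are random: given $\mathcal H_i$, the variable $\Phi'(x_i)$ has a density bounded by $D_i$. Consequently,
\begin{equation}\label{key}
\E\big[\overline K(\Phi'(x_i)-z)\mid\mathcal H_i\big]\le D_i\qquad\text{for every $\mathcal H_i$-measurable }z .
\end{equation}
Taking $i=m$ and $z=\varphi(x_1)$ shows that $\E[w\mid\mathcal G]\le a_m$. Taking $z=\varphi(x')$ shows that, given $\mathcal H_i$, the point $x_{i+1}$ has a density bounded by $D_i$.

We now bound $a_{i+1}$, treating separately the two ways in which $\rho_{i+1}$ can be small.
\begin{itemize}
\item Given $\Phi'$ and $\mathcal G$, the point $x_{i+1}$ is uniform, by stationarity. Given $\mathcal G$, it is thus within $t$ of an earlier chain with probability at most $k(2t)^d$.
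\item Given $\mathcal H_i$, it is within $t$ of one of $x_1,\dots,x_i$ with probability at most $mD_i(2t)^d$.
\end{itemize}
Therefore $\P(\rho_{i+1}<t\mid\mathcal G)\le(2t)^d(k+ma_i)$ for $t\le1$ and $0\le i<m$. Since $\gamma<1$, this tail bound can be integrated:
\[
a_{i+1}\le C(k+ma_i)^\gamma\le\tfrac12a_i+C\big(k^\gamma+m^{\gamma/(1-\gamma)}\big),
\]
the last step being Young's inequality. By induction on $i$,
\[
\E[w\mid\mathcal G]\le\alpha(k,m):=2C\big(k^\gamma+m^{\gamma/(1-\gamma)}\big).
\]

\emph{Step 4: summation.} Conditioning successively, from the last chain to the first, we bound the expectation in \eqref{cyc} by $\prod_\kappa\alpha(k,|\kappa|)$. By the cycle index formula, $\frac1{k!}\sum_\pi\prod_\kappa\alpha(k,|\kappa|)$ is the coefficient of $z^k$ in
\[
\exp\Big(\sum_{m\ge1}\alpha(k,m)\frac{z^m}m\Big).
\]
This series has nonnegative coefficients, and its value at $z=p$ is at most $\exp(Ck^\gamma)$. The coefficient is thus at most $p^{-k}\exp(Ck^\gamma)$, and
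\[
1+\chi^2(\overline\P\|\Q)\le1+\sum_{k\ge1}p^k\exp(Ck^\gamma)<\infty .
\]
The right side depends neither on $n$ nor on $\sigma$. \qed

\subsection{Proof of Proposition \ref{prop:constr}}

Choose an integer $M\ge2$ so large that $s_0=\ln M/\ln(6M)\ge s$. Put $b=3M$ and $\gamma=\ln M/\ln(b/2)<1$. We first work on the torus $\R^d/R\Z^d$, where $R$ is a multiple of $8$, and identify maps with their lifts to $\R^d$. The map will be $F\circ S$, where $S$ is a random stirring at all scales and $F$ is a deterministic folding.

\emph{Step 1: the folding.} This is a classical self-affine function (see K\^ono \cite{Kon}). Let $\zeta:[0,1]\to[0,1]$ be the zigzag equal to $3t$, $2-3t$ and $3t-2$ on the three successive thirds of $[0,1]$. It preserves the Lebesgue measure and fixes $0$ and $1$. Let $\zeta_j:\R\to\R$ act as a rescaled copy of $\zeta$ on each $M$-adic interval of length $M^{-(j-1)}$, and put $f_j=\zeta_j\circ\dots\circ\zeta_1$.

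By induction, $f_j$ maps each $b$-adic interval of length $b^{-j}$ affinely, with slope $\pm3^j$, onto an $M$-adic interval of length $M^{-j}$. The later maps $\zeta_i$ send each such $M$-adic interval onto itself and preserve its measure. So $f_j$ converges uniformly to a measure-preserving map $f$, with $|f-f_j|\le M^{-j}$. Let $F_j$ and $F$ apply $f_j$ and $f$ to each coordinate. Then
\begin{equation}\label{fold}
\begin{gathered}
\text{the image under $F$ of the Lebesgue measure on a $b$-adic cube}\\
\text{of side $b^{-j}$ has a density bounded by $3^{-dj}$.}
\end{gathered}
\end{equation}

\emph{Step 2: the stirring.} Let $v_1,\dots,v_d$ be smooth divergence-free fields supported in $(-4,4)^d$, with $v_i$ equal to the $i$th basis vector on $[-3,3]^d$. For $\omega\in[-1,1]^d$, let $\theta_\omega$ be the time-one flow of $c_1\sum_i\omega_iv_i$, where $c_1\in(0,1)$ is small.

For each level $j\ge1$ and each $z\in b^{-j}\Z^d/R\Z^d$, draw $\omega_{j,z}$ uniformly in $[-1,1]^d$, all independently. The \emph{vortex} $(j,z)$ is the measure-preserving map
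\[
x\longmapsto z+b^{-j}\theta_{\omega_{j,z}}\big(b^j(x-z)\big)
\]
near $z$, extended by the identity. Group the vortices of level $j$ into $8^d$ classes according to $b^jz$ modulo $8$. Within a class, the supports are disjoint. Let $\Theta_j$ apply these classes in a fixed order. We fix $c_1=c_1(d)$ so small that any consecutive run of classes in $\Theta_j$ moves points by at most $b^{-j}$ and changes distances by a factor between $\frac12$ and $2$.

The maps $S_j=\Theta_j\circ\dots\circ\Theta_1$ converge uniformly to a measure-preserving map $S$, with $|S-S_j|\le b^{-j}$. We set $\Phi=F\circ S$. Here $S_0$ and $F_0$ are the identity.

\emph{Step 3: regularity and mean.} The map $F_j\circ S_j$ is $6^j$-Lipschitz, and
\[
|\Phi-F_j\circ S_j|\le M^{-j}+3^jb^{-j}=2M^{-j}.
\]
If $(6M)^{-j-1}<|x-x'|\le(6M)^{-j}$ with $j\ge0$, it follows that
\[
|\Phi(x)-\Phi(x')|\le5M^{-j}\le5M|x-x'|^{s_0}.
\]
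Also $|\Phi-\id|\le2$. So the $C^s$ norm of $\Phi-\id$ is bounded independently of $R$.

A measure-preserving map of a cube into itself has mean displacement zero on that cube. This applies to each vortex, and to $F$ on each unit cube. Mean displacements add under composition of measure-preserving maps, so $\int(\Phi-\id)=0$.

\emph{Step 4: unpredictability.} Let $x$ be at distance at least $\rho\in(0,1]$ from points $x_1,\dots,x_{i-1}$. Let $j\ge1$ be the smallest integer such that $(b/2)^j>6/\rho$. Then $(b/2)^j\le3b/\rho$.

Condition on the vortices of levels less than $j$. This determines a point $z\in b^{-j}\Z^d$ within $\frac12b^{-j}$ of $S_{j-1}(x)$. Condition further on all the remaining parameters except $\omega_{j,z}$, which stays uniform.

Just before the vortex $(j,z)$ acts, the image of $x$ is within $\frac32b^{-j}$ of $z$. The images of the $x_l$ are at distance at least $2^{-j}\rho>6b^{-j}$ from it, so they lie outside the support of this vortex. Hence $\Phi(x_1),\dots,\Phi(x_{i-1})$ are determined by the conditioning.

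The vortex translates the image of $x$ by $c_1b^{-j}\omega_{j,z}$, which makes it uniform on a cube of side $2c_1b^{-j}$. The later vortices compose to a fixed measure-preserving map which moves points by at most $2b^{-j}$. Thus $S(x)$ has a density bounded by $(2c_1)^{-d}b^{dj}$ and supported in a cube of side $6b^{-j}$. This cube is covered by $7^d$ $b$-adic cubes of side $b^{-j}$. By \eqref{fold}, the conditional density of $\Phi(x)$ is at most
\[
Cb^{dj}3^{-dj}=CM^{dj}=C(b/2)^{j\gamma d}\le C'\rho^{-\gamma d}.
\]
Averaging shows that the same bound holds given only $\Phi(x_1),\dots,\Phi(x_{i-1})$.

\emph{Step 5: rescaling.} The map $x\mapsto\Phi(Rx)/R$ of $\T^d$ is $(\gamma,K)$-unpredictable for some $K$ depending on $R$. Its displacement has mean zero and $C^s$ norm at most $CR^{s-1}$. This is at most $\varepsilon$ for large $R$. \qed

\subsection{Proof of Theorem \ref{thm:rough}}

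Let $\varepsilon=\min(L/2,1/8)$, and let $\Phi=\id+u$ be given by Proposition \ref{prop:constr}. For $w\in\R^d$ with $|w|\le\varepsilon$, the map $\Phi+w$ belongs to $\M(s,L)$ and is unpredictable with the same constants as $\Phi$. By Proposition \ref{prop:crit}, the corresponding law $\overline\P_w$ satisfies $1+\chi^2(\overline\P_w\|\Q)\le C_*$.

If a test has $\Q(\Delta=1)\le1/(4C_*)$, then $\overline\P_0(\Delta=1)\le\frac12$ by the Cauchy--Schwarz inequality. This proves the first assertion.

For the second, let $J=\lceil4C_*\rceil$ and $\delta=\varepsilon/(3J)$. Choose $w_1,\dots,w_J$ with $|w_j|\le\varepsilon$, at mutual distances at least $3\delta$. Given $\widetilde\varphi$, let $\widetilde u(x)$ be the representative of $\widetilde\varphi(x)-x$ in $[-\frac12,\frac12)^d$, and put $\widetilde w=\int\widetilde u$.

When $\varphi=\Phi+w_j$, the true displacement $u+w_j$ is bounded by $\frac14$. Hence $|\widetilde u-u-w_j|\le3|\widetilde\varphi-\varphi|$ at every point. Since $\int u=0$,
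\[
|\widetilde w-w_j|\le3\int|\widetilde\varphi-\varphi| .
\]
The events $\{|\widetilde w-w_j|\le\delta\}$ are disjoint. By \eqref{disj}, there is a $j$ whose event has $\overline\P_{w_j}$-probability at most $\frac12$. The risk is therefore at least $\delta/6$. \qed

\subsection{Proof of lemmas}\label{sec:lem}

\subsubsection{Proof of Lemma \ref{lem:ker}}

The function $\Psi$ is even, takes values in $[0,1]$, and has second derivatives bounded by $C\tau^{-2}$. This gives the upper bound.

The Fourier coefficients of $\Psi$ are $\tau^d\widehat\psi(\tau k)\exp(-2\pi^2\sigma^2\sum_ik_i^2)$, for $k\in\Z^d$. They are nonnegative, because $\psi$ is the convolution square of an even function. Since $\sigma\le\tau$, they are at least $c\tau^d$ when $|k|\le m=\lfloor c_2/\tau\rfloor$, for a small constant $c_2$. Hence $\Psi(0)\ge c$ and
\[
\Psi(0)-\Psi(z)\ge c\tau^d\sum_{|k|\le m}\big(1-\cos(2\pi k\cdot z)\big)\ge c\Big(1-\prod_{i=1}^d\mathcal D_m(z_i)\Big),
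\]
where $\mathcal D_m$ is the Dirichlet kernel normalized by $\mathcal D_m(0)=1$. We conclude with the bound $|\mathcal D_m(t)|\le1-c\min(m^2t^2,1)$, valid for $|t|\le\frac12$ and $m\ge1$. \qed

\subsubsection{Proof of Lemma \ref{lem:dev}}

We use Rosenthal's inequality in the following form (see Pinelis \cite[Theorem 4.1]{Pin}). For independent centered variables $\xi_i$ and $q\ge2$,
\begin{equation}\label{ros}
\Big\|\sum\xi_i\Big\|_q\le C\sqrt q\Big(\sum\E\xi_i^2\Big)^{1/2}+Cq\Big(\sum\E|\xi_i|^q\Big)^{1/q},
\end{equation}
where $C$ is an absolute constant. By infinite divisibility, the compensated integral $I(g)$ of a bounded function $g$ against a Poisson process of finite intensity measure $\nu$ satisfies
\begin{equation}\label{rosP}
\|I(g)\|_q\le C\sqrt q\,\|g\|_{L^2(\nu)}+Cq\,\|g\|_{L^q(\nu)} .
\end{equation}
If $|g|\le1$ and $g$ is supported on a set of measure $\mu$, the right side is at most $C(\sqrt{q\mu}+q)$.

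\emph{Step 1: two regimes.} Put $m=n\tau^d$.
\begin{itemize}
\item Suppose that $Nh^d\le\ell^5$. Then $\eta\ge\ell^{-2}$, and \eqref{facts} gives $\tau\le\ell^2h^s\le\ell^2(\ell^5/N)^{s/d}$. For large $N$ this is less than $N^{-1/d}$, so $N=n$ and $m\le N^{-(s-1)/2}$.
\item Suppose that $Nh^d>\ell^5$. Then $h$ equals the second term in \eqref{band}, so $h^s=\sigma\eta\le\sigma\ell^{-2}$. Hence $\tau=\sigma$ and $m\le n/N$.
\end{itemize}
In both regimes, $1+m\le2n/N$.

\emph{Step 2: decoupling.} By \eqref{rosP}, the first sum in \eqref{dec} deviates from its mean by at most $C(\sqrt{qnh^d}+q)$ in $L^q$.

For $U(G)$ we use the standard decoupling by random selection (see \cite{dlPG}). Color each particle red or blue by a fair coin. Let $\X'$ consist of the first positions of the red particles, and $\Y'$ of the second positions of the blue ones. These are independent Poisson processes of intensity $n/2$. Set
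\[
D=\iint G(x,y)\big(\X'(dx)-\tfrac n2dx\big)\big(\Y'(dy)-\tfrac n2dy\big).
\]
Averaging $D$ over the colors gives $U(G)/4$, so $\|U(G)\|_q\le4\|D\|_q$.

\emph{Step 3: localization.} Partition $\T^d$ into cubes $V$ with a common side in $[\tau,2\tau]$. Write $D=\sum_VD_V$, where $D_V$ is the integral restricted to $y\in V$. The centered variable $D_V$ depends only on $\Y'$ in $V$ and on $\X'$ in the set
\[
E_V=\{x\in W:\ P(x)\text{ or }P'(x)\text{ is within $\tau$ of }V\}.
\]
Since $P$ and $P'$ are bi-Lipschitz, $E_V$ has volume at most $C\tau^d$ and meets at most $C$ other sets $E_{V'}$. The variables $D_V$ thus split into a bounded number of independent families.

We have $\sum_V\E D_V^2=\frac{n^2}4\iint G^2\le Cnh^dm$. By \eqref{facts}, the number of cubes is at most $N^s$, and its $q$th root is bounded. Applying \eqref{ros} to each family, we find
\begin{equation}\label{tot}
\|T(G)-\E\,T(G)\|_q\le C\Big(\sqrt{\ell\,nh^d(1+m)}+\ell+\ell\max_V\|D_V\|_q\Big).
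\end{equation}
The first two terms are at most a constant times $(n/N)\sqrt{\ell Nh^d}=nh^d\eta$.

\emph{Step 4: the last term.} In the first regime, we use
\[
|D_V|\le(\X'(E_V)+Cm)(\Y'(V)+Cm).
\]
The two counts are independent Poisson variables with means at most $N^{-\beta}$, where $\beta=(s-1)/4$. For such a variable $\xi$ and $\kappa=q_0/\beta$, we have $e^{q/\kappa}=N^\beta$, and so
\[
\E\xi^q\le\kappa^q\,\E e^{q\xi/\kappa}\le e\kappa^q .
\]
Hence $\|D_V\|_q\le C$, and the last term of \eqref{tot} is at most $C\ell\le Cnh^d\eta$.

In the second regime, put $H(y)=\int G(x,y)(\X'(dx)-\frac n2dx)$. By \eqref{rosP}, $\|H(y)\|_q\le Cq\sqrt{1+m}$ for every $y$. We apply \eqref{rosP} conditionally on $\X'$, and then Minkowski's inequality, to get
\[
\|D_V\|_q\le C\big(\sqrt{qm}+qm^{1/q}\big)\sup_y\|H(y)\|_q\le Cq^2(1+m).
\]
The last term of \eqref{tot} is thus at most $C\ell^3n/N$. This is at most $Cnh^d\eta$, because $Nh^d>\ell^5$. \qed

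\subsubsection{Proof of Lemma \ref{lem:fock}}

Let $I_k$ and $I_k'$ be the multiple Wiener--It\^o integrals of $\xi$ and $\xi'$ (see Last and Penrose \cite[Chapters 12 and 18]{LP}). Integrals of different orders are orthogonal. For symmetric $g$ and $g'$ in $L^2$,
\[
\E\big[I_k(g)I_k(g')\big]=k!\,\lambda^k\int gg',\qquad\E\big[I_k(g)e_a(\xi)\big]=e^{\lambda\int a}\,\lambda^k\int g\,a^{\otimes k}.
\]
Define
\[
\mathcal L_B=\sum_{k\ge0}\frac{1}{k!\,\lambda^k}\,(I_k\otimes I'_k)(B_k),\qquad B_k(x,y)=\frac1{k!}\sum_{\pi\in\mathfrak S_k}\prod_{i=1}^kB(x_i,y_{\pi(i)}),
\]
where $I_k$ acts on the variables $x$ and $I_k'$ on the variables $y$. The terms of this series are orthogonal, and the inner product of the $k$th terms for $B$ and $B'$ is $\int B_kB'_k$. This is the $k$th term of \eqref{inner}.

When $B'=B$, a cycle of length $m$ contributes the factor $\sum_is_i^{2m}$. By the cycle index formula, the sum over $k$ equals
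\[
\exp\Big(\sum_{m\ge1}\frac1m\sum_is_i^{2m}\Big)=\prod_i(1-s_i^2)^{-1}<\infty .
\]
So the series converges in $L^2$. Finally, its $k$th term contributes
\[
e^{\lambda\int a+\lambda\int a'}\,\frac1{k!}\Big(\lambda\iint B(x,y)a(x)a'(y)\,dx\,dy\Big)^k
\]
to the left side of \eqref{act}, and summing over $k$ completes the proof. \qed

\begin{thebibliography}{99}\small
\bibitem{Adr} R.~J. Adrian. Twenty years of particle image velocimetry. \emph{Exp. Fluids}, 39, 2005.
\bibitem{BH} Z.~Bai and T.~Hsing. The broken sample problem. \emph{Probab. Theory Related Fields}, 131, 2005.
\bibitem{BPP} I.~Benjamini, R.~Pemantle and Y.~Peres. Unpredictable paths and percolation. \emph{Ann. Probab.}, 26, 1998.
\bibitem{Ber} S.~M. Berman. Local nondeterminism and local times of Gaussian processes. \emph{Indiana Univ. Math. J.}, 23, 1973.
\bibitem{Bre} Y.~Brenier. Polar factorization and monotone rearrangement of vector-valued functions. \emph{Comm. Pure Appl. Math.}, 44, 1991.
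\bibitem{CKKVZ} M.~Chertkov, L.~Kroc, F.~Krzakala, M.~Vergassola and L.~Zdeborov\'a. Inference in particle tracking experiments by passing messages between images. \emph{Proc. Natl. Acad. Sci. USA}, 107, 2010.
\bibitem{DFG} M.~H. DeGroot, P.~I. Feder and P.~K. Goel. Matchmaking. \emph{Ann. Math. Statist.}, 42, 1971.
\bibitem{dlPG} V.~H. de la Pe\~na and E.~Gin\'e. \emph{Decoupling: From Dependence to Independence}. Springer, 1999.
\bibitem{HT} M.~Hoffmann and M.~Trabs. Dispersal density estimation across scales. \emph{Ann. Statist.}, 51, 2023.
\bibitem{JWX} S.~Jiao, Y.~Wu and J.~Xu. The broken sample problem revisited: proof of a conjecture by Bai--Hsing and high-dimensional extensions. arXiv:2503.14619, 2025.
\bibitem{KA} R.~D. Keane and R.~J. Adrian. Theory of cross-correlation analysis of PIV images. \emph{Appl. Sci. Res.}, 49, 1992.
\bibitem{Kon} N.~K\^ono. On self-affine functions. \emph{Japan J. Appl. Math.}, 3, 1986.
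\bibitem{KNW} D.~Kunisky and J.~Niles-Weed. Strong recovery of geometric planted matchings. In \emph{Proc. SODA}, 2022.
\bibitem{LS} S.~D. Landy and A.~S. Szalay. Bias and variance of angular correlation functions. \emph{Astrophys. J.}, 412, 1993.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LWX} L.~Lufkin, Y.~Wu and J.~Xu. Sharp information-theoretic thresholds for shuffled linear regression. arXiv:2402.09693, 2024.
\bibitem{NM} N.~D. Nguyen and V.~Malysheva. Beyond gradient flow: identifiability and recovery from distribution snapshots. arXiv:2609.35060, 2026.
\bibitem{Pin} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Ann. Probab.}, 22, 1994.
\bibitem{RW} P.~Rigollet and J.~Weed. Uncoupled isotonic regression via minimum Wasserstein deconvolution. \emph{Inf. Inference}, 8, 2019.
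\bibitem{STM} L.~Sansonnet and C.~Tuleau-Malot. A model of Poissonian interactions and detection of dependence. \emph{Stat. Comput.}, 25, 2015.
\bibitem{Sca} F.~Scarano. Iterative image deformation methods in PIV. \emph{Meas. Sci. Technol.}, 13, 2002.
\bibitem{SS} M.~Slawski and B.~Sen. Permuted and unlinked monotone regression in $\R^d$: an approach based on mixture modeling and optimal transport. arXiv:2201.03528, 2022.
\bibitem{Sto} C.~J. Stone. Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.}, 10, 1982.
\bibitem{Near} Learning near-identity transport from unlabelled particle snapshots. arXiv:2612.34155, 2026.
\bibitem{Vel} Minimax estimation of velocity fields from snapshots and trajectories. arXiv:2612.36014, 2026.
\end{thebibliography}

\end{document}
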